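\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{float}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\ldens}{\underline{\operatorname{dens}}}
\newcommand{\udens}{\overline{\operatorname{dens}}}

\subjclass[2020]{47A16}
\keywords{Operator-weighted shift, frequent hypercyclicity, chaos, Kitai Criterion}

\begin{document}

\title[Short proofs for shifts on $\ell^p$-sums and $c_0$-sums]{Short proofs for the dynamics of shifts on $\ell^p$-sums and $c_0$-sums}
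\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menet and Papathanasiou found all the implications between hypercyclicity, weak mixing, mixing, chaos and frequent hypercyclicity for shifts with operator weights on $\ell^p$-sums and $c_0$-sums. We give a simpler proof of their classification. An inclusion--exclusion argument replaces the Bayart--Ruzsa theorem on difference sets, and each counterexample that we construct is given by a closed formula. We then recover their comparison of the versions of the Kitai Criterion, the main counterexample being now an invertible operator on a Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

Weighted shifts are the usual testing ground for the notions of Linear Dynamics. We are concerned here with the following five notions, for which we refer to the books \cite{BM09,GrPe11}. All Banach spaces are separable, over $\mathbb{K}=\mathbb{R}$ or $\mathbb{C}$, and $\N=\{0,1,2,\dots\}$.

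\begin{definition}
An operator $T$ on a Banach space $X\ne\{0\}$ is said to be
\begin{enumerate}
\item \emph{hypercyclic} if some vector has a dense orbit;
\item \emph{weakly mixing} if $T\oplus T$ is hypercyclic;
\item \emph{mixing} if, given non-empty open sets $U$ and $V$, the set $T^nU$ meets $V$ for all large $n$;
\item \emph{chaotic} if it is hypercyclic and its periodic points are dense;
\item \emph{frequently hypercyclic} if some orbit visits each non-empty open set along a set of times of positive lower density.
\end{enumerate}
\end{definition}

For scalar weighted shifts, the links between these notions are known from \cite{BaGr07,BaRu15,CoSa,Gro00,Salas}. In particular, chaos amounts to frequent hypercyclicity on $\ell^p$ and to mixing on $c_0$. Menet and Papathanasiou \cite{MP} asked which links survive when the weights are operators.

\begin{definition}
Let $J$ be $\N$ or $\Z$ and let $Z$ be $\ell^p$ ($1\le p<\infty$) or $c_0$. We write $Z((X_k)_k,J)$ for the $Z$-sum of Banach spaces $(X_k)_{k\in J}$. Uniformly bounded operators $T_{k+1}:X_{k+1}\to X_k$, $k\in J$, define on this sum the \emph{shift}
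\[B_{(T_k)}(x_k)_{k\in J}=(T_{k+1}x_{k+1})_{k\in J}.\]
When $X_k=X$ and $T_k=T$ for all $k$, the sum is written $Z(X,J)$ and the shift $B_T$.
\end{definition}

Their answer, established in Sections 2 and 3 of \cite{MP}, is the following classification.

\begin{theorem}[Menet--Papathanasiou]\label{main}
Let $B=B_{(T_k)}$ be a shift on $Z((X_k)_k,J)$.
\begin{enumerate}[\upshape (1)]
\item $B$ is hypercyclic if and only if it is weakly mixing.
\item If $B$ is chaotic, then it is frequently hypercyclic and mixing.
\item If $Z=\ell^p$ and $B$ is frequently hypercyclic, then it is mixing.
\item For each $Z$ and each $J$, every implication between two of the five notions that does not follow from Figure~\ref{links} fails for some shift $B_T$ on some $Z(X,J)$.
\end{enumerate}
\end{theorem}

\begin{figure}[H]
\centering
\begin{tikzpicture}[yscale=0.95]
\node (a) at (0,4) {Chaotic};
\node (b) at (0,3) {Frequently hypercyclic};
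\node (c) at (0,2) {Mixing};
\node (d) at (0,1) {Weakly mixing};
\node (e) at (0,0) {Hypercyclic};
\draw[double,->] (a)--(b);
\draw[double,->] (b)--(c);
\draw[double,->] (c)--(d);
\draw[double,<->] (d)--(e);
\node (f) at (6.5,4) {Chaotic};
\node (g) at (5,2.5) {Frequently hypercyclic};
\node (h) at (8.3,2.5) {Mixing};
\node (i) at (6.5,1) {Weakly mixing};
\node (j) at (6.5,0) {Hypercyclic};
\draw[double,->] (f)--(g);
\draw[double,->] (f)--(h);
\draw[double,->] (g)--(i);
\draw[double,->] (h)--(i);
\draw[double,<->] (i)--(j);
\end{tikzpicture}
\caption{Shifts on $\ell^p$-sums (left) and on $c_0$-sums (right)}
\label{links}
\end{figure}

Our goal is a simpler proof of this theorem. The proof in \cite{MP}, which is the only one we know of, has two demanding parts. Assertion (3) is deduced from the theorem of Bayart and Ruzsa on difference sets \cite[Theorem 8 and Corollary 9]{BaRu15}, and the recent paper \cite[Lemma 2.3]{CDZ} takes the same route. Assertion (4) is obtained from three weighted shifts on trees, the most delicate of which depends on three recursively defined families of parameters.

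In Section~\ref{hyp}, we get (1) by cutting a hypercyclic vector in two. We also show, by means of a Lipschitz curve, that a scalar unilateral shift $T$ has exactly the same five properties as $B_T$.

In Section~\ref{MCF}, we prove (2), (3) and (4). For (3), no result on difference sets is needed: the set of times that an orbit spends in a large ball is almost invariant under all translations at once, and inclusion--exclusion does the rest. For (4), two constructions suffice. The first exploits the fact that $\N$ contains arbitrarily long decreasing sequences but no infinite one. The second replaces the recursive tree. It rests on the two functionals
\begin{equation}\label{pair}
u\mapsto u(i)\qquad\text{and}\qquad u\mapsto u(i)-2^{-i}u(0)
\end{equation}
on $\ell^2$. When $i$ is large, a small perturbation of $u$ makes either of them vanish, but they vanish together only if $u(0)=0$.

In Section~\ref{Criteria}, the same two functionals give a short proof of \cite[Theorems 4.3 and 4.5]{MP} on the Kitai and Gethner--Shapiro Criteria. We do not revisit the comparison of frequent hypercyclicity criteria in \cite[Theorem 4.8]{MP}.

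No result of \cite{MP} is assumed. Besides Birkhoff's theorem that a topologically transitive operator is hypercyclic, the proof of Theorem~\ref{main} quotes two classical facts.
\begin{enumerate}[(A)]
\item For any positive integers $(N_q)_{q\ge1}$, there are pairwise disjoint sets $A_q\subset\N$ of positive lower density such that $\min A_q\ge N_q$ and $|n-m|\ge N_l+N_q$ for all distinct $n\in A_l$, $m\in A_q$ \cite[Lemma 6.19]{BM09}.
\item Some scalar weighted shift on $c_0(\N)$ is frequently hypercyclic and not mixing \cite{BaGr07}.
\end{enumerate}
The original proof also depends on both, the first through the Frequent Hypercyclicity Criterion.

\section{Hypercyclicity and weak mixing}\label{hyp}

Throughout, $B$ is a shift on $Y=Z((X_k)_k,J)$. If $J=\N$, we put $X_k=\{0\}$ for $k<0$, so that one argument covers both choices of $J$. We regard $X_k$ as a subspace of $Y$. Thus $BX_k\subset X_{k-1}$ and $(B^nx)_k=B^nx_{k+n}$.

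For an operator $T$ on $X$ and $y\in X$, let
\[\delta_n(y)=\delta^T_n(y)=\inf_{u\in X}\big(\|u-y\|+\|T^nu\|\big)+\inf_{v\in X}\big(\|v\|+\|T^nv-y\|\big).\]
The next lemma is a convenient form of the classical blow-up/collapse argument (see \cite{BePe,GoSh,GrPe10}).

\begin{lemma}\label{delta}
Let $(n_i)$ be an increasing sequence in $\N$.
\begin{enumerate}[\upshape (1)]
\item The set $M=\{y:\delta_{n_i}(y)\to0\}$ is a closed $T$-invariant subspace. If $M=X$, then $T$ is weakly mixing.
\item $T$ is mixing if and only if $\delta_n(y)\to0$ for all $y$ in a set with dense span.
\end{enumerate}
\end{lemma}
\begin{proof}
The two infima are the distances from $(y,0)$ and $(0,y)$ to the graph of $T^n$ in $X\oplus_1X$. Each is therefore a seminorm bounded by $\|y\|$, and $M$ is a closed subspace. It is invariant because $\delta_n(Ty)\le\|T\|\delta_n(y)$.

Suppose that $M=X$, and let $y\in U$ and $z\in V$ with $U,V$ open. There are $u_i\to y$ and $v_i\to0$ with $T^{n_i}u_i\to0$ and $T^{n_i}v_i\to z$. The vectors $u_i+v_i$ show that $T^{n_i}U$ meets $V$ for all large $i$. Hence $T\oplus T$ is topologically transitive, and $T$ is mixing if $n_i=i$. Conversely, if $T$ is mixing, small balls around $y$ and $0$ show that $\delta_n(y)\to0$ for every $y$.
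\end{proof}

\begin{prop}\label{wm}
Every hypercyclic shift $B$ is weakly mixing.
\end{prop}
\begin{proof}
Let $x$ have a dense orbit, and choose an increasing sequence $(n_i)$ with $B^{n_i}x\to x$. Denote by $Q_t$ the projection onto the coordinates $k<t$, and let $u_i=Q_{n_i/2}x$ and $v_i=x-u_i$. Then $u_i\to x$, $v_i\to0$ and
\[\|B^{n_i}u_i\|=\|Q_{-n_i/2}B^{n_i}x\|\le\|B^{n_i}x-x\|+\|Q_{-n_i/2}x\|\to0.\]
It follows that $B^{n_i}v_i\to x$, so that $\delta_{n_i}(x)\to0$. The closed invariant subspace $M$ of Lemma~\ref{delta} contains $x$ and is thus equal to $Y$.
\end{proof}

Most of our examples have the following form. Take a Banach space $E$ and equivalent norms $(\|\cdot\|_k)_{k\in J}$ on $E$ such that $\|\cdot\|_k\le K\|\cdot\|_{k+1}$ for a constant $K$. The \emph{shift associated with these norms} is given by $X_k=(E,\|\cdot\|_k)$ and $T_k=\mathrm{Id}$. For instance, the unilateral weighted shift with non-zero scalar weights $(w_k)$ is conjugate, by a diagonal map, to the shift associated with the norms $\omega_k|\cdot|$ on $\mathbb{K}$, where $\omega_k=|w_1\cdots w_k|^{-1}$.

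To obtain examples of the form $B_T$, we use quasi-conjugacies. Recall that $T$ is \emph{quasi-conjugate} to $S$ if $T\circ\phi=\phi\circ S$ for a continuous map $\phi$ with dense range. In that case $T$ inherits each of the five properties from $S$, as one sees by pulling back open sets and pushing forward orbits. The map $\phi$ need not be linear. The first assertion below and its proof come from \cite[Proposition 2.5]{MP}.

\begin{prop}\label{transfer}
Let $T$ be a shift on $X=Z((X_k)_k,\N)$, and let $B_T$ act on $Z(X,J)$.
\begin{enumerate}[\upshape (1)]
\item $T$ is quasi-conjugate to $B_T$.
\item If $T$ is associated with norms $\omega_k|\cdot|$ on $\mathbb{K}$, then $B_T$ is also quasi-conjugate to $T$.
\end{enumerate}
\end{prop}
\begin{proof}
The elements of $Z(X,J)$ are arrays $\xi=(\xi_{j,k})_{j\in J,k\in\N}$ with $\xi_{j,k}\in X_k$, and $(B_T\xi)_{j,k}=T_{k+1}\xi_{j+1,k+1}$. The surjective contraction $\xi\mapsto(\xi_{k,k})_{k\in\N}$ gives (1).

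For (2), let $\gamma:[0,\infty)\to Z(\mathbb{K},\Z)$ be a polygonal path that starts at $0$ and runs at unit speed through a dense sequence. Put
\[\phi(x)_{j,k}=\gamma(|x_k|)_{j-k}\qquad(x\in X).\]
We have $\phi(0)=0$, and the $k$-th columns of $\phi(x)$ and $\phi(x')$ are at distance at most $|x_k-x'_k|$ in $Z(\mathbb{K},J)$. Hence $\phi$ is a $1$-Lipschitz map from $X$ into $Z(X,J)$. Its range is dense, since an array with finitely many non-zero columns can be approximated column by column. Finally, $\phi(Tx)_{j,k}=\gamma(|x_{k+1}|)_{j-k}=\phi(x)_{j+1,k+1}$.
\end{proof}

\section{Mixing, chaos and frequent hypercyclicity}\label{MCF}

We now turn to the three stronger notions. For $y\in X$, we denote by $y^{[k]}\in Z(X,J)$ the sequence with $y$ in position $k$ and $0$ elsewhere.

\subsection{Mixing}
The seminorms $\delta_n$ make it easy to compare $T$ and $B_T$.

\begin{prop}\label{mix}
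If an operator $T$ on $X$ is mixing, then so is $B_T$ on $Z(X,J)$. The converse holds if $J=\Z$.
\end{prop}
\begin{proof}
Testing with $u^{[k]}$ and $v^{[k+n]}$ gives $\delta_n^{B_T}(y^{[k]})\le\delta_n^T(y)$. If $J=\Z$, we get the reverse inequality by extracting the coordinate $k$ of the first test vector and the coordinate $k+n$ of the second. Lemma~\ref{delta} concludes the proof.
\end{proof}

\begin{prop}\label{wmnotmix}
For each $Z$ and $J$, some shift $B_T$ on some $Z(X,J)$ is weakly mixing but not mixing.
\end{prop}
\begin{proof}
Let $T$ be the unilateral shift associated with the norms $\omega_k|\cdot|$, where $\omega_k=2^{-\operatorname{dist}(k,\{0,1,4,9,\dots\})}$. For $n>k$ we have $\delta_n(e_k)\le\omega_{k+n}$, which tends to $0$ along $n_i=i^2+i$. On the other hand, $\delta_{i^2}(e_0)\ge\inf_{t\in\mathbb{K}}(|t|+|t-1|)=1$. So $T$ is weakly mixing and not mixing, and Proposition~\ref{transfer} gives the same for $B_T$.
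\end{proof}

\subsection{Chaos}
A single criterion will serve both for chaotic shifts and for our non-chaotic example. Call a vector $u\in X_k$ \emph{tame} if there are vectors $u_n\in X_{k+n}$, $n\ge0$, and a non-negative sequence $(a_r)_{r\in\Z}$ in $Z$ such that
\[B^nu_n=u\qquad\text{and}\qquad\|B^mu_n\|\le a_{n-m}\qquad(m,n\ge0).\]
The proof below is the usual construction behind the Frequent Hypercyclicity Criterion \cite{BaGr06,BoGr}.

\begin{prop}\label{tame}
If the tame vectors span a dense subspace of $Y$, then $B$ is mixing and frequently hypercyclic.
\end{prop}
\begin{proof}
A tame vector $u$ satisfies $\delta_n(u)\le\|B^nu_0\|+\|u_n\|\le a_{-n}+a_n\to0$, so $B$ is mixing. Moreover, for fixed $m$, the vectors $B^mu_n$ occupy distinct coordinates. For every $F\subset\N$, the series $\sum_{n\in F}B^mu_n$ thus converges, and its norm is at most that of $(a_r)_{|r|\ge\operatorname{dist}(m,F)}$ in $Z$.

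Let $(y_l)_{l\ge1}$ be a dense sequence of finite sums of tame vectors. Let $y_{l,n}$ be the sum of the corresponding vectors $u_n$, so that $B^ny_{l,n}=y_l$. By the above, there are positive integers $N_q$ such that
\[\Big\|\sum_{n\in F}B^my_{l,n}\Big\|\le2^{-q}\qquad\text{if } l\le q,\ m\ge0\text{ and }\operatorname{dist}(m,F)\ge N_q.\]
Take the sets $A_q$ given by (A). The case $m=0$ shows that $x=\sum_{l\ge1}\sum_{n\in A_l}y_{l,n}$ converges. For $m\in A_q$,
\[\|B^mx-y_q\|\le\sum_{l\ge1}\Big\|\sum_{n\in A_l\setminus\{m\}}B^my_{l,n}\Big\|\le\sum_{l\ge1}2^{-\max(l,q)}=(q+1)2^{-q}.\]
As every tail of $(y_q)$ is dense, $x$ is a frequently hypercyclic vector.
\end{proof}

\begin{cor}\label{chaos}
Every chaotic shift $B$ is mixing and frequently hypercyclic.
\end{cor}
\begin{proof}
It is enough to show that each coordinate $x_k$ of a periodic point $x$ is tame. Let $B^dx=x$ with $d\ge1$. For $n\in\Z$, put $u_n=(B^sx)_{k+n}$, where $s\ge0$ is any integer with $s\equiv-n\pmod d$. Then $u_0=x_k$ and $Bu_n=u_{n-1}$. Since $\|u_n\|\le\sum_{s=0}^{d-1}\|(B^sx)_{k+n}\|$, the sequence $a_n=\|u_n\|$ belongs to $Z$.
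\end{proof}

\begin{remark}\label{orbit}
A \emph{backward orbit} of $u$ under $T$ is a sequence $(u_n)_{n\ge0}$ with $u_0=u$ and $Tu_{n+1}=u_n$. By the last proof, each coordinate $u\in X$ of a periodic point of $B_T$ has a backward orbit under $T$ that tends to $0$. If $J=\Z$, we also have $T^nu\to0$.
\end{remark}

The converse of Corollary~\ref{chaos} is false. We borrow from \cite[Propositions 3.10 and 3.17]{MP} the idea of a tree in which the $n$-th preimage of a vertex is taken on a branch depending on $n$; see also \cite{GrPa}. The tree of all finite words allows a simple choice of weights, which works for every $Z$ and $J$.

\begin{prop}\label{words}
There is an operator $T$ on $X=\ell^1$ such that, for each $Z$ and $J$, the shift $B_T$ on $Z(X,J)$ is mixing and frequently hypercyclic but not chaotic.
\end{prop}
\begin{proof}
Let $X=\ell^1(\mathcal{W})$, where $\mathcal{W}$ is the set of finite words over $\N$, including the empty word $\emptyset$. Write $|\sigma|$ for the length of $\sigma$. A word is \emph{falling} if it has at least two letters and its last letter is strictly smaller than the preceding one. For $\sigma\in\mathcal{W}$ and $b\in\N$, let
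\[Te_\emptyset=0,\qquad Te_{\sigma b}=w(\sigma b)e_\sigma,\qquad\text{where }\ w(\tau)=\begin{cases}2&\text{if $\tau$ is falling,}\\4^{-|\tau|}&\text{otherwise.}\end{cases}\]
This defines an operator of norm $2$.

Fix a word $\sigma$. For $n\ge0$, let $\tau$ be $\sigma$ followed by the letters $n,n-1,\dots,1$, and let $z_n$ be the multiple of $e_\tau$ with $T^nz_n=e_\sigma$. The first added letter has weight at least $4^{-|\sigma|-1}$ and the others have weight $2$. Hence
\[\|T^mz_n\|\le4^{|\sigma|+1}2^{1-(n-m)}\qquad(m<n).\]
For $m\ge n$ we have $T^mz_n=T^{m-n}e_\sigma$, which is $0$ when $m-n>|\sigma|$. So each $e_\sigma^{[k]}$ is tame for $B_T$, with $u_n=z_n^{[k+n]}$, and Proposition~\ref{tame} applies.

By Remark~\ref{orbit}, to rule out chaos it suffices to prove that
\begin{equation}\label{noorbit}
x_0(\emptyset)=0\quad\text{for every bounded backward orbit $(x_n)_{n\ge0}$ under $T$.}
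\end{equation}
Define $\pi(\sigma)>0$ by $T^{|\sigma|}e_\sigma=\pi(\sigma)e_\emptyset$, and let $\mu(\sigma)=\pi(\sigma)|x_{|\sigma|}(\sigma)|$. From $Tx_{n+1}=x_n$ we get $\mu(\sigma)\le\sum_b\mu(\sigma b)$. We claim that every non-empty word $\sigma$ satisfies
\[\mu(\sigma)\le\sum\{\mu(\tau):\tau\text{ begins with $\sigma$ and is not falling}\}.\]
If $\sigma$ is not falling, it occurs in the sum. For falling $\sigma$, the claim follows by induction on the last letter, because each word $\sigma b$ either is not falling or has a smaller last letter. Now $\pi(\tau)\le2^{|\tau|}4^{-|\tau|}$ when $\tau$ is not falling. Therefore, for every $N\ge1$,
\[|x_0(\emptyset)|\le\sum_{|\sigma|=N}\mu(\sigma)\le\sum_{\substack{|\tau|\ge N\\ \tau\text{ not falling}}}\mu(\tau)\le\sum_{n\ge N}2^{-n}\|x_n\|.\]
Letting $N\to\infty$ gives \eqref{noorbit}.
\end{proof}

\subsection{Frequent hypercyclicity}
For $A\subset\Z$, let $\dens_N(A)=\frac1N|A\cap[0,N)|$. Its lower and upper limits, $\ldens(A)$ and $\udens(A)$, do not change when $A$ is translated.

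The following statement is \cite[Theorem 3.13]{MP}. Inequality \eqref{energy} and the idea of averaging it go back to Bayart and Ruzsa \cite{BaRu15}. The simplification lies in \eqref{overlap}, which holds for \emph{every} $r$ and takes the place of their theorem on difference sets. The constant $c$ used to prove it is a one-orbit version of the parameter $c(T)$ of Grivaux and Matheron \cite{GrMa}.

\begin{theorem}\label{sum}
Let $B$ be frequently hypercyclic on $\ell^p((X_k)_k,J)$, and let $U$ be a non-empty open subset of some $X_k$. For $n\ge0$, put
\[\alpha_n=\inf\{\|v\|:v\in X_{k+n},\ B^nv\in U\},\qquad\alpha_{-n}=\inf\{\|B^nu\|:u\in U\}.\]
Then $\sum_{r\in\Z}\alpha_r^p<\infty$.
\end{theorem}
\begin{proof}
Let $x$ be a frequently hypercyclic vector and $C_R=\{n\ge0:\|B^nx\|<R\}$. Choose $R_0$ larger than the norm of some element of $U$. Then the set
\[A=\{n\in C_{R_0}:(B^nx)_k\in U\}\]
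has lower density $\rho>0$. Let $c=\sup_R\udens(C_R)$, and fix $R\ge R_0$ such that $C=C_R$ satisfies $\udens(C)>c-\rho/2$. Choose $N_i\to\infty$ with $\dens_{N_i}(C)\to\udens(C)$.

Let $r\in\Z$. As $A\subset C$, the set $C\cup(A-r)$ is contained in a translate of $C\cup(C+|r|)$. The latter set lies in $C_{R'}$ for $R'=R\max(1,\|B\|^{|r|})$. Thus $\udens(C\cup(A-r))\le c$, and inclusion--exclusion gives
\begin{equation}\label{overlap}
\liminf_{i\to\infty}\dens_{N_i}\big(C\cap(A-r)\big)\ge\udens(C)+\rho-c>\rho/2.
\end{equation}

Now let $n\in C$ and $n+r\in A$. The vector $(B^{n+r}x)_k$ belongs to $U$. It is the image of $(B^nx)_{k+r}$ under $B^r$ if $r\ge0$, and it is sent to $(B^nx)_{k+r}$ by $B^{-r}$ if $r<0$. In both cases $\|(B^nx)_{k+r}\|\ge\alpha_r$, whence
\begin{equation}\label{energy}
\sum_{r:\,n+r\in A}\alpha_r^p\le\|B^nx\|^p\le R^p\qquad(n\in C).
\end{equation}
Summing over $n\in C\cap[0,N_i)$ and dividing by $N_i$, we obtain
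\[\sum_{r\in\Z}\alpha_r^p\,\dens_{N_i}\big(C\cap(A-r)\big)\le R^p.\]
By \eqref{overlap} and Fatou's lemma, $\sum_r\alpha_r^p\le2R^p/\rho$.
\end{proof}

\begin{cor}\label{fhcmix}
Every frequently hypercyclic shift on $\ell^p((X_k)_k,J)$ is mixing.
\end{cor}
\begin{proof}
If $U$ is the ball of radius $\varepsilon$ around $y$ in $X_k$, then $\delta_n(y)\le2\varepsilon+\alpha_{-n}+\alpha_n$. Hence $\delta_n(y)\to0$ for all $k$ and all $y\in X_k$, and Lemma~\ref{delta} applies.
\end{proof}

Mixing, however, does not imply frequent hypercyclicity. For $c_0$-sums, this is obtained in \cite[Proposition 3.15]{MP} from the recursive tree mentioned in the introduction. We use instead norms that penalize the two functionals \eqref{pair} in turn, over longer and longer intervals.

\begin{prop}\label{mixnotfhc}
For each $Z$ and $J$, some shift $B_T$ on some $Z(X,J)$ is mixing but not frequently hypercyclic.
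\end{prop}
\begin{proof}
By Propositions~\ref{transfer}(1) and~\ref{mix}, it suffices to find a shift $T$ on a space $X=Z((X_k)_k,\N)$ that is mixing but not frequently hypercyclic. On $E=\ell^2(\N)$, let
\[f_{2i}(u)=u(i),\qquad f_{2i+1}(u)=u(i)-2^{-i}u(0)\qquad(i\ge1).\]
For $k\in\N$, let $j=j(k)$ be the least integer $j\ge2$ with $k<j!$, and put
\[\|u\|_k=2^{-k}\|u\|+2^{j!-2k}|f_j(u)|.\]
If $j(k+1)=j(k)$, then $\|u\|_k\le4\|u\|_{k+1}$. Otherwise $k=j!-1$ and $\|u\|_k\le5\cdot2^{-k}\|u\|\le10\|u\|_{k+1}$. We can thus take for $T$ the associated shift.

Let $u\in X_k$. The vectors $u^{(j)}=u-f_j(u)e_{\lfloor j/2\rfloor}$ satisfy $f_j(u^{(j)})=0$, and they tend to $u$ in $E$ since $f_j(u)\to0$. For $n>k$ we have $T^nu=0$, so that, with $j=j(k+n)$,
\[\delta_n(u)\le\|u^{(j)}\|_{k+n}+\|u^{(j)}-u\|_k=2^{-k-n}\|u^{(j)}\|+\|u^{(j)}-u\|_k\xrightarrow[n\to\infty]{}0.\]
Hence $T$ is mixing.

Now let $x\in X$. Choose $R>\|x\|$ so large that the open set
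\[U=\{y\in X:\|y\|<R,\ |y_0(0)|>1\}\]
is non-empty. We show that $A=\{n:T^nx\in U\}$ has lower density $0$. For $j\ge3$, let $I_j=[(j-1)!,j!/3]$, and note that $\|u\|_k\ge2^{j!/3}|f_j(u)|$ for $k\in I_j$.

Let $j=2i\ge4$, and suppose that $m,n\in A$ satisfy $m\in I_{j+1}$ and $m-n\in I_j$. Then $\|x_m\|_m\le\|x\|<R$, $\|x_m\|_{m-n}\le\|T^nx\|<R$ and $|x_m(0)|>1$. Consequently,
\[2^{-i}<|f_j(x_m)-f_{j+1}(x_m)|\le2R\,2^{-j!/3},\]
which is impossible for large $i$. For large even $j$, a subinterval of $I_{j+1}$ of length $j!/3$ therefore contains at most $(j-1)!$ points of $A$.

Let $N=(j+1)!/3$ and cut $[0,N)$ into $j+1$ intervals of length $j!/3$. All but the first three lie in $I_{j+1}$. Thus, for large even $j$,
\[\dens_N(A)\le\frac{j!+(j-2)(j-1)!}{N}\le\frac{6}{j+1},\]
and $\ldens(A)=0$.
\end{proof}

All the pieces of the classification are now available.

\begin{proof}[Proof of Theorem~\ref{main}]
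Assertions (1), (2) and (3) are Proposition~\ref{wm}, Corollary~\ref{chaos} and Corollary~\ref{fhcmix}. Since each of the five notions implies hypercyclicity, they give all the arrows of Figure~\ref{links}.

For $Z=\ell^p$, the three one-way arrows cannot be reversed, by Propositions~\ref{words}, \ref{mixnotfhc} and~\ref{wmnotmix}.

For $Z=c_0$, Proposition~\ref{mixnotfhc} gives a shift $B_T$ that is mixing and not frequently hypercyclic. Fact (B) and Proposition~\ref{transfer} give one that is frequently hypercyclic and not mixing. Both are weakly mixing by (1) and neither is chaotic by (2), which excludes all the remaining implications.
\end{proof}

\section{Kitai Criterion and Gethner--Shapiro Criterion}\label{Criteria}

An operator $T$ on $X$ satisfies the \emph{Gethner--Shapiro Criterion along} an increasing sequence $(n_i)$ if there are dense sets $D_1,D_2\subset X$ and a map $S:D_2\to D_2$ with
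\[T^{n_i}x\to0,\qquad S^{n_i}y\to0,\qquad TSy=y\qquad(x\in D_1,\ y\in D_2).\]
The case $n_i=i$ is the \emph{Kitai Criterion}. The \emph{Hypercyclicity Criterion along $(n)$} asks instead for maps $S_n:D_2\to X$ with $T^nx\to0$, $S_ny\to0$ and $T^nS_ny\to y$.

Answering a question from \cite{GrPe11}, Menet and Papathanasiou showed that one cannot always take $D_1=D_2$ in the Gethner--Shapiro Criterion, even after changing the sequence \cite[Theorem 4.5]{MP}. Their example acts on the $\ell^1$-space of a graph. The functionals \eqref{pair} give a shorter one, if we penalize one of them at time $i$ and the other at time $-i$. (For another mixing operator with an obstruction at three equally spaced times, see \cite{Puig}.)

\begin{prop}\label{hilbert}
There is an invertible operator $T$ on a Hilbert space that satisfies the Kitai Criterion, but does not satisfy the Gethner--Shapiro Criterion with $D_1=D_2$ along any sequence.
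\end{prop}
\begin{proof}
On $E=\ell^2(\N)$, let $Lu=u-u(0)\sum_{i\ge1}2^{-i}e_i$. This operator is invertible, and $\|L^{\pm1}\|\le2$. Put
\[\|u\|_k=\Big(\sum_{i\ge0}4^{\,i-|k-i|}|u(i)|^2\Big)^{1/2}\quad(k\ge0),\qquad\|u\|_{-k}=\|Lu\|_k\quad(k\ge1).\]
The norm $\|\cdot\|_0$ is that of $E$, and consecutive norms are within a factor $4$ of each other. The associated shift $T$ is thus invertible on the Hilbert space $\ell^2((X_k)_k,\Z)$.

If $u\in c_{00}$, then $\|L^{-1}u\|_{-k}=\|u\|_k\to0$ as $k\to+\infty$. So the Kitai Criterion holds with $S=T^{-1}$, where $D_1$ and $D_2$ consist of the finitely supported sequences with entries in $L^{-1}c_{00}$ and in $c_{00}$, respectively.

On the other hand, for every $x$ and every $n\ge1$,
\begin{align*}
\|T^nx\|+\|T^{-n}x\|&\ge\|x_0\|_{-n}+\|x_0\|_n\\
&\ge2^n|x_0(n)-2^{-n}x_0(0)|+2^n|x_0(n)|\ge|x_0(0)|.
\end{align*}
Any map $S$ as in the criterion is a restriction of $T^{-1}$. Whatever the sequence $(n_i)$, the set $D_1\cap D_2$ therefore lies in the closed hyperplane $\{x:x_0(0)=0\}$.
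\end{proof}

We can now recover \cite[Theorem 4.3]{MP}. The implications are proved essentially as in that paper, and the gain is in the counterexamples. As there, we quote Grivaux's example \cite{Gri} of a mixing operator for which only the orbit of $0$ tends to $0$; see \cite{GoGr} for a related example.

\begin{theorem}[Menet--Papathanasiou]
For an operator $T$ on $X$, consider the following properties:
\begin{enumerate}[\upshape (1)]
\item chaos of $B_T$ on $c_0(X,\Z)$;
\item the Kitai Criterion with $D_1=D_2$;
\item the Kitai Criterion;
\item the Hypercyclicity Criterion along $(n)$ with $D_1=D_2$;
\item the Hypercyclicity Criterion along $(n)$;
\item mixing of $T$;
\item mixing of $B_T$ on $c_0(X,\Z)$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)\Leftrightarrow(5)\Rightarrow(6)\Leftrightarrow(7)$, and none of the three one-way implications can be reversed.
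\end{theorem}
\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(5)$ and $(4)\Rightarrow(5)$ are clear, and $(6)\Leftrightarrow(7)$ is Proposition~\ref{mix}.

$(5)\Rightarrow(4)$ and $(6)$. The two infima defining $\delta_n$ are seminorms bounded by the norm. They tend to $0$ on $D_1$ and on $D_2$ respectively, hence everywhere. So $T$ is mixing, and almost minimizers in the second infimum define suitable maps $S_n$ on all of $X$, in particular on $D_1$.

$(2)\Rightarrow(1)$. By the above, $B_T$ is mixing. For $u\in D_1$, $k\in\Z$ and $d\ge1$, the vector
\[u^{[k]}+\sum_{n\ge1}\Big((S^{nd}u)^{[k+nd]}+(T^{nd}u)^{[k-nd]}\Big)\]
is fixed by $B_T^d$ and tends to $u^{[k]}$ as $d\to\infty$. The periodic points, which form a subspace, are therefore dense.

$(1)\Rightarrow(2)$. By Remark~\ref{orbit}, there is a dense sequence of non-zero vectors $u$, each having $T^nu\to0$ and a backward orbit $u_n\to0$. The terms of such a backward orbit are distinct, since a periodic point whose orbit tends to $0$ is $0$. Treat these vectors $u$ one after another, setting $Su_n=u_{n+1}$ for $n=0,1,\dots$ and stopping if $S$ is already defined at $u_n$. By induction, every $S$-orbit eventually follows one of the chosen backward orbits. So (2) holds with $D_1=D_2$ the domain of $S$.

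It remains to give the counterexamples. Proposition~\ref{hilbert} shows that (3) does not imply (2). The operator $T$ of Proposition~\ref{words} satisfies (4) on the finitely supported vectors, with $S_ne_\sigma=z_n$ extended linearly, but it fails (3) by \eqref{noorbit}. Finally, Grivaux's operator satisfies (6) and not (5).
\end{proof}

\end{document}
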